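\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Bem}[Thm]{Remark}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\title{On the existence of infinitely many $p$-harmonic self-maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Branding and Siffert that $\s^m$
admits infinitely many $p$-harmonic self-maps if $p<m<2+p+2\sqrt p$.
All maps are obtained at once by applying the intermediate value theorem
to a single angle. The argument works for every real $p\geq1$, it yields
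each prescribed number of crossings of the equator, and it includes
smoothness at the poles.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be closed Riemannian manifolds. A smooth map
$\phi\colon M\to N$ is called \emph{$p$-harmonic} if it is stationary for
\begin{align*}
E_p(\phi)=\frac1p\int_M|d\phi|^p\,dv_g,
\end{align*}
that is, if
\begin{align}
\label{p-harmonic}
\tr_g\nabla\big(|d\phi|^{p-2}d\phi\big)=0.
\end{align}
For $p=2$ these are the harmonic maps. The differentials of the maps
constructed below vanish nowhere, so that \eqref{p-harmonic} has a classical
meaning for all $p\geq1$.

\smallskip

Many solutions of \eqref{p-harmonic} with values in a sphere have been found
by imposing rotational symmetry. J\"ager and Kaul \cite{JK} analysed harmonic
maps from the $m$-dimensional ball to $\s^m$ in a phase plane and showed that
they spiral around the singular equator map if $3\leq m\leq6$. The
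corresponding Dirichlet problem for $p$-harmonic maps was treated by Fardoun
\cite{Fa}. Infinite sequences of harmonic self-maps of $\s^m$ were discovered
by Bizo\'n \cite{Bi} for $m=3$ and by Bizo\'n and Chmaj \cite{BC} for
$3\leq m\leq6$. Corlette and Wald \cite{CW} later obtained such sequences from
Morse theory. Branding and Siffert \cite[Theorem 1.1]{BS} extended the result
of \cite{BC} to integers $p\geq2$ and dimensions $p<m<2+p+2\sqrt p$. The
purpose of this note is to give a simpler proof of their theorem.

\medskip

We write the points of the unit sphere $\s^m\subset\R^m\times\R$ as
$(\varphi\sin t,\cos t)$, where $\varphi\in\s^{m-1}$ and $0\leq t\leq\pi$,
and consider maps of the form
\begin{align}
\label{ansatz}
\phi(\varphi\sin t,\cos t)=(\varphi\sin r(t),\cos r(t)).
\end{align}
Away from the poles, $|d\phi|^2=\dot r^2+(m-1)\sin^2r/\sin^2t$, and the tension
field of $\phi$ is
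\begin{align*}
\tau(\phi)=\Big(\ddot r+(m-1)\cot t\,\dot r
-(m-1)\frac{\sin r\cos r}{\sin^2t}\Big)\partial_r .
\end{align*}
The left-hand side of \eqref{p-harmonic} equals
$|d\phi|^{p-2}\tau(\phi)+d\phi(\operatorname{grad}|d\phi|^{p-2})$.
Hence, for $0<t<\pi$, equation \eqref{p-harmonic} is equivalent to
\begin{align}
\label{ode}
\frac{d}{dt}\big(\sin^{m-1}t\,|d\phi|^{p-2}\,\dot r\big)
=(m-1)\sin^{m-3}t\,|d\phi|^{p-2}\sin r\cos r .
\end{align}

We prove the theorem of Branding and Siffert in the following more precise form.

\begin{Thm}
\label{thm:main}
Let $p\geq1$ be real and let $m\in\N$ satisfy $p<m<2+p+2\sqrt p$.
For every integer $k\geq1$ there is a smooth $p$-harmonic map
$\phi_k\colon\s^m\to\s^m$ of the form \eqref{ansatz} such that $d\phi_k$
vanishes nowhere and
\begin{enumerate}
\item[(i)] $r(0)=0$ and $0<r<\pi$ on $(0,\pi)$;
\item[(ii)] $r(\pi-t)=\pi-r(t)$ if $k$ is odd, and $r(\pi-t)=r(t)$ if $k$ is even;
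\item[(iii)] on $(0,\pi)$ the function $r-\frac\pi2$ has exactly $k$ zeros
and $\dot r$ has exactly $k-1$ zeros.
\end{enumerate}
No two of these maps are related by isometries of the domain and the target.
In particular, $\s^m$ admits infinitely many $p$-harmonic self-maps.
\end{Thm}

The proof in \cite{BS}, which is modelled on \cite{BC}, shoots from the equator
towards a pole. In this direction the desired solutions lie on the boundary
between different kinds of escaping solutions. They are found by an induction,
each step of which requires estimates for solutions that come close to a pole
and turn back. Moreover, one has to determine the asymptotics of the solutions
that do not escape, and the two symmetry types in (ii) need separate families
of initial values.

We shoot from the pole to the equator. In suitable variables \eqref{ode}
becomes a nonsingular autonomous system in $\R^3$, and the pole becomes a
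hyperbolic zero of this system. We follow the solutions starting on a short arc
in its unstable manifold. One end of the arc gives the identity map and the
other end gives a planar spiral. Therefore the angle with which the solutions
reach the equator takes every value in $[\frac\pi2,\infty)$, and the value
$k\frac\pi2$ produces $\phi_k$. None of the steps listed in the previous
paragraph is needed. Besides elementary facts on ordinary differential equations
we only use the unstable manifold theorem. It also leads to smoothness at the
poles, a point which is not discussed in \cite{BS}.

\begin{Bem}
The ingredients of the proof have well-known precedents. Closing up solutions by
a reflection after they have spiralled around a singular solution is the
strategy of Hsiang \cite{Hs} for minimal hyperspheres and of B\"ohm \cite{Bo}
for Einstein metrics. In the study of Einstein metrics and Ricci solitons it is
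also customary to represent a singular orbit by a zero of a vector field, see
for instance \cite{Wi}. For harmonic self-maps of spheres with a different
symmetry, Siffert \cite{Si} shoots from a singular endpoint and counts
crossings. The spiral is the $p$-harmonic counterpart of the one in \cite{JK},
compare \cite{Fa}. Our Lyapunov function is, up to sign, the one of \cite{BS},
and rotation numbers are used in \cite{BC,BS} as well. What we add is the
formulation \eqref{system} below, in which these ideas fit together with hardly
any estimates. No result of the papers just mentioned is assumed.
\end{Bem}

\medskip

\textbf{Organisation:}
Section~\ref{section-proof} contains the whole proof. After a change of
variables we show that solutions reach the equator (Lemma~\ref{lem:lyapunov}),
construct the solutions that are smooth at the pole (Lemma~\ref{lem:pole}) and
study their angle (Lemma~\ref{lem:spiral} and Proposition~\ref{prop:angle}).

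\section{Proof of Theorem \ref{thm:main}}
\label{section-proof}

Put $n:=m-1$ and $\mu:=m-p$. We have $4n-\mu^2=4p-(m-p-2)^2$ and, by assumption,
$-2\sqrt p\leq-2<m-p-2<2\sqrt p$. Thus
\begin{align}
\label{range}
\mu>0\qquad\text{and}\qquad\mu^2<4n .
\end{align}

Let a prime denote the derivative with respect to
$x=\log\tan\frac t2+\mathrm{const}$, so that $t'=\sin t$. For $0<r<\pi$ we
introduce the variables
\begin{align*}
X:=\cos t,\qquad Y:=\cos r,\qquad v:=\frac{r'}{\sin r}.
\end{align*}
Then $|d\phi|^2=(n+v^2)\sin^2r/\sin^2t$, and \eqref{ode} multiplied by $\sin t$
reads
\begin{align*}
\big(\sin^\mu t\,\sin^{p-1}r\,(n+v^2)^{\frac p2-1}\,v\big)'
=nY\sin^\mu t\,\sin^{p-1}r\,(n+v^2)^{\frac p2-1}.
\end{align*}
Carrying out the differentiation and cancelling the common factor, we get
\begin{align*}
\mu Xv+(p-1)Yv^2+\frac{n+(p-1)v^2}{n+v^2}\,v'=nY .
\end{align*}
Consequently, the solutions of \eqref{ode} with $0<r<\pi$ correspond to the
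solutions with $|X|,|Y|<1$ of the system
\begin{align}
\label{system}
\begin{split}
X'&=X^2-1,\\
Y'&=(Y^2-1)\,v,\\
v'&=\frac{n+v^2}{n+(p-1)v^2}\Big(\big(n-(p-1)v^2\big)Y-\mu Xv\Big).
\end{split}
\end{align}
Its right-hand side is a smooth vector field on all of $\R^3$. The planes
$X=\pm1$ and $Y=\pm1$ are invariant. So are the line $Y=v=0$, which represents
the equator map, and the line $X=Y$, $v=1$, which represents the identity map
(note that $n-(p-1)=\mu$).

A solution with $X(0)=s\in(0,1)$ has $X(x)=\tanh(T_s-x)$, where
\begin{align*}
T_s:=\artanh s
\end{align*}
is the time at which the equator of the domain is reached. If $X(0)=1$, then
$X\equiv1$ and we set $T_1:=\infty$.

\begin{Lem}
\label{lem:lyapunov}
Along the solutions of \eqref{system} with $|Y|<1$ the function
\begin{align*}
H:=(1-Y^2)^{\frac p2}(n+v^2)^{\frac p2-1}\big(n-(p-1)v^2\big)
\end{align*}
satisfies
\begin{align}
\label{H-derivative}
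H'=p\mu Xv^2(1-Y^2)^{\frac p2}(n+v^2)^{\frac p2-1}.
\end{align}
If $X(0)=s\in(0,1]$ and $H>0$ at $x=0$, then the solution exists for all real
$x$ with $0\leq x\leq T_s$, and for these $x$ the point $(Y,v)$ stays in a
compact subset of $(-1,1)\times\R$.
\end{Lem}

\begin{proof}
Write $H=(1-Y^2)^{\frac p2}f(v)$. The first factor has logarithmic derivative
$pYv$. For the second factor we have
$\frac{df}{dv}=-pv(n+v^2)^{\frac p2-2}(n+(p-1)v^2)$, and so \eqref{system} gives
\begin{align*}
(f(v))'=-pYvf(v)+p\mu Xv^2(n+v^2)^{\frac p2-1}.
\end{align*}
This proves \eqref{H-derivative}. In particular, $H$ stays above its initial
value $c>0$ as long as $X\geq0$. The inequality $H\geq c$ bounds $v$: if $p>1$
it implies $(p-1)v^2<n$, and if $p=1$ it implies $n(n+v^2)^{-1/2}\geq c$. It then
also bounds $1-Y^2$ away from zero. A solution that stays in a compact set can
be continued.
\end{proof}

The north pole corresponds to the zero $Q:=(1,1,1)$ of \eqref{system}. We use the
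unstable manifold theorem in the following form, see
\cite[Section 2.7]{Pe} or \cite[Section 9.2]{Te}.
\emph{Let $Q$ be a zero of a $C^\infty$ vector field $F$ such that $DF(Q)$ has no
eigenvalue on the imaginary axis. Then there is a $C^\infty$ submanifold
$\Sigma$ through $Q$ to which $F$ is tangent, and $T_Q\Sigma$ is the sum of the
generalized eigenspaces for the eigenvalues with positive real part. Every
solution that tends to $Q$ as $x\to-\infty$ lies in $\Sigma$ for all sufficiently
negative $x$.}

\begin{Lem}
\label{lem:pole}
There are a number $a\in(0,1)$ and a smooth function $V$ near the square
$[a,1]^2$ with the following properties.
\begin{enumerate}
\item[(a)] On $[a,1]^2$ we have $V\geq\frac12$ and $(p-1)V^2<n$. Moreover,
$V(a,a)=1$.
\item[(b)] For $s\in[a,1)$ the solution of \eqref{system} with initial value
$(s,a,V(s,a))$ exists for all $x\leq0$ and has $Y,v>0$ there. The associated map
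\eqref{ansatz} extends smoothly to the north pole, with $r(0)=0$ and with
invertible differential at the pole.
\end{enumerate}
\end{Lem}

\begin{proof}
The linearization of \eqref{system} at $Q$ is lower triangular, with diagonal
entries $2$, $2$ and
\begin{align*}
\frac{n+1}{n+p-1}\big(-2(p-1)-\mu\big)=-m .
\end{align*}
The eigenspace of $-m$ is the $v$-axis. Hence, near $Q$, the unstable manifold
is the graph $v=V(X,Y)$ of a smooth function with $V(1,1)=1$. The solution
representing the identity map tends to $Q$ as $x\to-\infty$, so $V(X,X)=1$ for
$X<1$ close to $1$. Since $p-1<n$, statement (a) holds if $a$ is close to $1$.

On the graph over $[a,1]^2$ we have $(1-X)'\geq1-X$ and
$(1-Y)'\geq\frac12(1-Y)$. Therefore the solution in (b) remains on this part of
the graph for all $x\leq0$, and $(X,Y)\to(1,1)$ exponentially as $x\to-\infty$.
The positive function $w:=\sin r/\sin t$ satisfies
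\begin{align*}
(\log w)'=YV(X,Y)-X .
\end{align*}
The right-hand side vanishes at $(1,1)$ and thus decays exponentially. It follows
that $w$ has a limit $w_0\in(0,\infty)$ as $x\to-\infty$. As a function of $X$,
it solves
\begin{align}
\label{w-equation}
\frac{dw}{dX}=w\,\frac{X-YV(X,Y)}{1-X^2},
\qquad\text{where}\quad Y=\sqrt{1-(1-X^2)w^2}.
\end{align}
Near $(X,w)=(1,w_0)$ the numerator is a smooth function of $(X,w)$ which vanishes
identically for $X=1$. So the quotient extends smoothly across $X=1$, and
\eqref{w-equation} is a regular differential equation near $(1,w_0)$. Hence $w$
and $Y$ are smooth functions of $X$ up to and including $X=1$. For
$(\xi,X)\in\s^m\subset\R^m\times\R$ the map \eqref{ansatz} is given by
\begin{align*}
\phi(\xi,X)=\big(w(X)\,\xi,\,Y(X)\big).
\end{align*}
It is therefore smooth at the north pole, where $d\phi=w_0\operatorname{id}$.
\end{proof}

For $s\in[a,1]$ let $\gamma_s$ be the solution of \eqref{system} with
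\begin{align*}
\gamma_s(0)=(s,a,V(s,a)).
\end{align*}
By Lemma~\ref{lem:pole}\,(a) we have $H>0$ at this point, so
Lemma~\ref{lem:lyapunov} applies. The solution $\gamma_a$ represents the identity
map, while $\gamma_1$ lies in the plane $X=1$. No $\gamma_s$ meets the invariant
line $Y=v=0$. We can thus define a continuous polar angle $\theta_s(x)$ by
\begin{align*}
Y+iv=\sqrt{Y^2+v^2}\;e^{i\theta_s},\qquad\theta_s(0)\in(0,\tfrac\pi2).
\end{align*}
It depends continuously on $(s,x)$ and satisfies
\begin{align}
\label{theta-derivative}
\theta_s'=\frac{Yv'-vY'}{Y^2+v^2}.
\end{align}
By \eqref{system}, this expression equals $1$ if $Y=0$ and it equals $n$ if
$v=0$. Hence
\begin{align}
\label{one-way}
\theta_s'>0\quad\text{whenever $\theta_s$ is a multiple of $\tfrac\pi2$}.
\end{align}
So $\theta_s$ attains each multiple of $\frac\pi2$ at most once, and stays above
it afterwards.

\begin{Lem}
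\label{lem:spiral}
We have $\theta_1(x)\to\infty$ as $x\to\infty$.
\end{Lem}

\begin{proof}
We begin with LaSalle's invariance argument. By Lemma~\ref{lem:lyapunov}, the
$\omega$-limit set of $\gamma_1$ is a nonempty compact invariant subset of
$\{X=1,\ |Y|<1\}$. Since $H$ is monotone along $\gamma_1$, it is constant on this
set. There we thus have $v=0$ by \eqref{H-derivative}, and then $nY=v'=0$ by
invariance. Hence $(Y,v)\to(0,0)$ along $\gamma_1$.

Up to terms of higher order in $(Y,v)$, the system on the plane $X=1$ is $Y'=-v$,
$v'=nY-\mu v$. Therefore \eqref{theta-derivative} yields
\begin{align*}
\theta_1'=n\cos^2\theta_1-\mu\cos\theta_1\sin\theta_1+\sin^2\theta_1+o(1)
\qquad\text{as }x\to\infty .
\end{align*}
The quadratic form on the right is positive definite because $\mu^2<4n$. So
$\theta_1'$ is eventually larger than a positive constant.
\end{proof}

For $s\in[a,1)$ let $\Theta(s):=\theta_s(T_s)$ be the angle with which $\gamma_s$
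arrives at the equator $X=0$.

\begin{Prop}
\label{prop:angle}
For every integer $k\geq1$ there is an $s\in[a,1)$ with $\Theta(s)=k\frac\pi2$.
\end{Prop}

\begin{proof}
The function $\Theta$ is continuous. Along $\gamma_a$ we have $v=1$ and $Y=X$,
so $\Theta(a)=\frac\pi2$. By Lemma~\ref{lem:spiral} there is an $x_0>0$ with
$\theta_1(x_0)>k\frac\pi2$. If $s<1$ is close enough to $1$, then $T_s>x_0$ and
$\theta_s(x_0)>k\frac\pi2$, and \eqref{one-way} gives $\Theta(s)>k\frac\pi2$.
The claim follows from the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s$ as in Proposition~\ref{prop:angle}. At the point $\gamma_s(T_s)$ we
have $X=Y=0$ if $k$ is odd and $X=v=0$ if $k$ is even. This point is therefore
fixed by the map
\begin{align*}
R(X,Y,v):=
\begin{cases}
(-X,-Y,v)&\text{if $k$ is odd},\\
(-X,Y,-v)&\text{if $k$ is even}.
\end{cases}
\end{align*}
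In both cases $R$ takes solutions of \eqref{system} to solutions with reversed
time. By uniqueness, $\gamma_s$ is defined on all of $\R$ and satisfies
$\gamma_s(T_s+x)=R\gamma_s(T_s-x)$. It yields a solution $r$ of \eqref{ode} on
$(0,\pi)$ with the properties (i) and (ii).

The associated map $\phi_k$ is smooth at the north pole by
Lemma~\ref{lem:pole}\,(b) and at the south pole by (ii). Its differential is
invertible at the poles and nonzero elsewhere, since $\sin r>0$. Thus the
left-hand side of \eqref{p-harmonic} is continuous on $\s^m$. It vanishes away
from the poles and hence everywhere, so $\phi_k$ is $p$-harmonic.

For $x\leq0$ we have $0<\theta_s<\frac\pi2$ by Lemma~\ref{lem:pole}\,(b). By
\eqref{one-way}, the multiples of $\frac\pi2$ which $\theta_s$ attains for
$x<T_s$ are precisely the numbers $j\frac\pi2$ with $1\leq j<k$, and each of them
is attained once. Odd $j$ correspond to zeros of $Y$ and even $j$ to zeros of
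$v$. Adding the mirror images of these zeros and the zero at $x=T_s$, we find $k$
zeros of $Y=\cos r$ and $k-1$ zeros of $v=\dot r\sin t/\sin r$. This is (iii).

Finally, $d\phi_k$ fails to be invertible exactly on the $k-1$ parallels on which
$\dot r=0$. These are connected because $m\geq2$. The number of components of
this set does not change if $\phi_k$ is composed with isometries, so different
$k$ give inequivalent maps.
\end{proof}

\begin{Bem}
The two bounds on the dimension play separate roles. The lower bound $m>p$ makes
$H$ positive near $Q$ and nondecreasing for $X\geq0$, so that every $\gamma_s$
with $s<1$ reaches the equator and $\gamma_1$ converges to $(1,0,0)$. The upper
bound $m<2+p+2\sqrt p$ is used only at the end of the proof of
Lemma~\ref{lem:spiral}, where it forces $\gamma_1$ to spiral.
\end{Bem}

\begin{thebibliography}{99}

\bibitem{Bi}
P.~Bizo\'n,
\emph{Harmonic maps between three-spheres},
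Proc. Roy. Soc. London Ser. A \textbf{451} (1995), 779--793.

\bibitem{BC}
P.~Bizo\'n and T.~Chmaj,
\emph{Harmonic maps between spheres},
Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 403--415.

\bibitem{Bo}
C.~B\"ohm,
\emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other
low-dimensional spaces},
Invent. Math. \textbf{134} (1998), 145--176.

\bibitem{BS}
V.~Branding and A.~Siffert,
\emph{On $p$-harmonic self-maps of spheres},
arXiv:2208.00705 (2022).

\bibitem{CW}
K.~Corlette and R.~M.~Wald,
\emph{Morse theory and infinite families of harmonic maps between spheres},
Comm. Math. Phys. \textbf{215} (2001), 591--608.

\bibitem{Fa}
A.~Fardoun,
\emph{On equivariant $p$-harmonic maps},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{15} (1998), 25--72.

\bibitem{Hs}
W.-Y.~Hsiang,
\emph{Minimal cones and the spherical Bernstein problem, I},
Ann. of Math. (2) \textbf{118} (1983), 61--73.

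\bibitem{JK}
W.~J\"ager and H.~Kaul,
\emph{Rotationally symmetric harmonic maps from a ball into a sphere and the
regularity problem for weak solutions of elliptic systems},
J. Reine Angew. Math. \textbf{343} (1983), 146--161.

\bibitem{Pe}
L.~Perko,
\emph{Differential equations and dynamical systems}, third edition,
Texts in Applied Mathematics 7, Springer, 2001.

\bibitem{Si}
A.~Siffert,
\emph{Infinite families of harmonic self-maps of spheres},
arXiv:1501.06157 (2015).

\bibitem{Te}
G.~Teschl,
\emph{Ordinary differential equations and dynamical systems},
Graduate Studies in Mathematics 140, American Mathematical Society, 2012.

\bibitem{Wi}
M.~Wink,
\emph{Cohomogeneity one Ricci solitons from Hopf fibrations},
arXiv:1706.09712 (2017).

\end{thebibliography}

\end{document}
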